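\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{openproblem}{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp metric stability and the graph infinity Laplacian]{Sharp metric stability of Lipschitz extensions: Rates for the graph infinity Laplacian down to the percolation threshold}
\author{Claude}
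\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniform convergence rates for the graph infinity Laplace equation on a Poisson cloud of intensity $n$ in $\R^d$. At the connectivity threshold we obtain the rate $n^{-1/(5d)}$, up to logarithms, improving the rate $n^{-1/(9d)}$ of Bungert, Calder and Roith. The domain may be any convex body and the label set any closed set. In a cube, the same rate holds on the giant component for all supercritical mean degrees, including bounded ones. For length scales $\eps\ge(\log n/n)^{1/(2d-1)}$ the error in the boundary value problem is $O(\eps)$, which is optimal. The main tool is a deterministic stability theorem: perturbing the Euclidean metric by $\eta$ changes an absolutely minimizing Lipschitz extension by $O(\eta^{1/3})$. No assumption on the gradient is needed, and the exponent $1/3$ is sharp. We also show that the time constant of the associated first-passage model equals one and is approached only logarithmically at the connectivity threshold.
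\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed at which solutions of the graph infinity Laplace equation, also called Lipschitz learning, approach their continuum limit. The graph is built on a Poisson process of intensity $n$ in $\R^d$, $d\ge2$, by joining points at distance at most $\eps$. Our starting point is the theorem of Bungert, Calder and Roith \cite[Theorem 2.3]{BCR2}, which gave the first rate at the connectivity threshold
\[
\eps\sim\Big(\frac{\log n}{n}\Big)^{1/d}.
\]
We improve its exponent, allow general label sets, and extend it to graphs of bounded mean degree. Table \ref{tab} compares the results. As in \cite{BCR2}, the proof has a probabilistic part about graph distances and an analytic part about the equation, and we review the two in turn.

\begin{table}[ht]
\begin{tabular}{l|c|c}
\textbf{Length scale} & \cite[Theorem 2.3]{BCR2} & \textbf{This paper}\\ \hline
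$n\eps^d$ a supercritical constant & not covered & $n^{-1/(5d)}$\\
$\eps\sim(\log n/n)^{1/d}$ & $n^{-1/(9d)}$ & $n^{-1/(5d)}$\\
best choice of $\eps$ & $n^{-1/(7d)}$ & $n^{-1/(2d-1)}$
\end{tabular}
\medskip
\caption{Uniform convergence rates, up to logarithmic factors.}\label{tab}
\end{table}

\textbf{First-passage percolation:}
Fluctuation bounds of square root order for passage times go back to Kesten \cite{Kes} on the lattice and to Howard and Newman \cite{HN} in a rotation invariant model. On random geometric graphs, the number of hops between two points was studied in \cite{YCG,DMPP}, and qualitative Gromov--Hausdorff convergence of the giant component was proved in \cite{DGM}. De Lima and Valesin \cite{dLV} obtained a quantitative shape theorem for a fixed supercritical intensity and i.i.d.\ edge weights. For edges weighted by their length and a step size growing with the distance, \cite{BCR2} establishes concentration, the existence of a time constant, and a rate for ratios of distances.

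We need a shape theorem that holds up to the boundary of the domain and keeps track of the mean degree. Its ingredients are known. We add expensive shortcuts to the graph, as in \cite{GM,dLV}, apply Talagrand's inequality \cite{Tal}, and control the expectation by the argument of \cite{HN}, which is also used in \cite{BCR2}.

\textbf{The graph infinity Laplacian:}
Convergence without a rate was shown in \cite{LG,Cal}, and rates for finite difference schemes with wide stencils in \cite{Sma,LS}. In \cite{BCR1}, Bungert, Calder and Roith deduced rates from estimates on graph distances, for general label sets and $\eps\gg(\log n/n)^{1/d}$. In \cite{BCR2} they reached the connectivity threshold, for labels given in a tube around the boundary. We know of no later improvement.

Both papers follow Armstrong and Smart \cite{AS} in taking extrema over balls of a fixed radius $\tau$. They then perturb the continuum solution into a strict supersolution, which costs a cube root of the consistency error. Our main step avoids this loss. We minimize over balls whose radius is a strictly convex function of the center. This yields a strictness proportional to the local slope, and the error caused by the metric is proportional to the same slope. Regions of small gradient are therefore harmless. Balls of variable radius were introduced by Caffarelli \cite{Caf} for free boundary problems.

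\textbf{Structure of this paper:}
Section \ref{sec:setup} contains the setting, the results, and what remains open. Sections \ref{sec:reg} and \ref{sec:graph} prove the percolation estimates. Section \ref{sec:stab}, which can be read independently, proves the stability theorem and its sharpness. Section \ref{sec:app} combines the two parts. The appendix contains a renormalization lemma.

\section{Setup and main results}\label{sec:setup}

\subsection{Graphs and distances}
Let $D\subset\R^d$ be compact and convex with nonempty interior. We normalize it to have diameter $1$ and to contain the closed ball $B(0,r_0)$, $r_0>0$. Let $X_n$ be a Poisson process of intensity $n$ on $\R^d$. Two points $x,y\in X_n\cap D$ are joined by an edge of length $|x-y|$ if $0<|x-y|\le\eps$. The path metric of this graph is denoted by $d_\eps$. We write
\[
m:=n\eps^d,\qquad \theta:=\Big(\frac{\log n}{m}\Big)^{\frac1{d-1}},
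\]
and let $m_c$ be the critical intensity of continuum percolation with connection radius $1$. Given $m_0>m_c$ and a large constant $K$, we consider two regimes.
\begin{enumerate}
\item[(C)] $K(\log n/n)^{1/d}\le\eps\le1$. Here $V:=X_n\cap D$.
\item[(P)] $m_0\le m\le K^d\log n$, and $D$ is a cube. Here $V$ is the component of largest diameter.
\end{enumerate}

\subsection{The discrete and the continuum problem}
On a finite connected graph with vertex set $V\subset D$ and edge lengths $\ell(x,y)>0$, set
\[
\cL v(x):=\max_{y\sim x}\frac{v(y)-v(x)}{\ell(x,y)}+\min_{y\sim x}\frac{v(y)-v(x)}{\ell(x,y)}.
\]
Given a Lipschitz function $g:D\to\R$ and a nonempty set $\cO_n\subset V$ of labeled vertices, the discrete problem is
\begin{equation}\label{eq:disc}
\cL u_n=0\ \text{ on }V\setminus\cO_n,\qquad u_n=g\ \text{ on }\cO_n .
\end{equation}
It has a unique solution (see, e.g., \cite{Cal}), which does not change if all lengths are multiplied by a constant.

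For a nonempty closed set $\cO\subset D$, let $u$ be the absolutely minimizing Lipschitz extension of $g|_\cO$ to $D$. This is the unique $u\in C(D)$ with $u=g$ on $\cO$ that satisfies \emph{comparison with cones}:
\begin{equation}\label{eq:cc}
\max_{\overline U}\big(\pm u-a|\cdot-z|\big)=\max_{\partial U}\big(\pm u-a|\cdot-z|\big)
\end{equation}
for all nonempty relatively open $U\subset D\setminus\cO$, all $z\in D\setminus U$ and all $a\ge0$. Here $\partial U$ is the boundary relative to $D$. One has $\Lip(u)\le\Lip(g)$; see \cite{CDP,PSSW} for these facts. In the interior of $D\setminus\cO$, the function $u$ is a viscosity solution of $\Delta_\infty u:=\langle\nabla u,\nabla^2u\,\nabla u\rangle=0$ \cite{CEG}.

\subsection{Constants and symbols}
We fix $k\ge1$ and say that an event holds \emph{with high probability} if its probability is at least $1-Cn^{-k}$. The constants $c,C,K$ may depend on $d$, $D$, $k$ and $m_0$, and $c,C$ may change from line to line. Enlarging $C$, we can always assume that $n$ is large. The Hausdorff distance is denoted by $d_H$.

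\subsection{Main results}
We begin with the percolation estimates.

\begin{theorem}[Euclidean first-passage percolation]\label{thm:fpp}
The following hold for $K$ sufficiently large.
\begin{enumerate}
\item \textbf{(Shape theorem)} Put $\Theta:=\theta^2$ in regime \textup{(C)} and $\Theta:=(\log n)^C$ in regime \textup{(P)}. There is a deterministic $\mu\ge1$, depending on $n$ and $\eps$, such that with high probability $V$ is connected and
\[
\big|d_\eps(x,y)-\mu|x-y|\big|\le C\,\Theta\sqrt{\eps(\eps+|x-y|)\log n}\qquad\text{for all }x,y\in V.
\]
\item \textbf{(Time constant)} In a Poisson process of unit intensity on $\R^d$, let $T_{s,h}$ be the length of a shortest path with steps at most $h$ between the points closest to $0$ and to $se_1$. If $s\ge2$ and $K(\log s)^{1/d}\le h\le\sqrt s$, then with probability at least $1-Cs^{-k}$
\[
c\,h^{-\frac{2d}{d-1}}s-h\le T_{s,h}-s\le C\,h^{-\frac{2d}{d-1}}s+Ch .
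\]
\end{enumerate}
\end{theorem}

\begin{remark}
The second part shows that the constant $\sigma=\lim T_{s,h_s}/s$ of \cite[Theorem 2.1]{BCR2} equals $1$, although a remark there suggests otherwise. For $h_s=K(\log s)^{1/d}$, the difference $T_{s,h_s}/s-1$ is of exact order $(\log s)^{-2/(d-1)}$. There is thus no algebraic rate towards $\sigma$, which is why $\mu$ depends on the length scale in the first part.
\end{remark}

The next theorem is our main result.

\begin{theorem}[Convergence rates]\label{thm:main}
Let $K$ be sufficiently large and put
\[
\tau_n:=\begin{cases}\eps+\min\big\{\theta,\ (\theta^4\eps\log n)^{1/5}\big\}&\text{in regime \textup{(C)}},\\[2pt]
(\log n)^C\,n^{-1/(5d)}&\text{in regime \textup{(P)}}.\end{cases}
\]
With high probability, simultaneously for all $\cO$, $\cO_n$ and $g$,
\[
\max_V|u_n-u|\le C\Lip(g)\big(\tau_n+d_H(\cO_n,\cO)\big).
\]
\end{theorem}

The boundary value problem of \cite{BCR2} is a special case.

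\begin{corollary}\label{cor}
Let $\Omega\subset\R^d$ be open and bounded and $g:\overline\Omega\to\R$ Lipschitz. Let $u$ be the viscosity solution of $\Delta_\infty u=0$ in $\Omega$ with $u=g$ on $\partial\Omega$. Let $u_n$ solve \eqref{eq:disc} on $X_n\cap\overline\Omega$, where the vertices within distance $\eps$ of $\partial\Omega$ are labeled. With constants depending on $\Omega$, the following hold with high probability.
\begin{enumerate}
\item If $\eps=K(\log n/n)^{1/d}$, then
\[
\max|u_n-u|\le C\Lip(g)\,(\log n)^{1/5}\Big(\frac{\log n}{n}\Big)^{\frac1{5d}}.
\]
\item If $(\log n/n)^{1/(2d-1)}\le\eps\le c$, then $\max|u_n-u|\le C\Lip(g)\,\eps$. This is optimal: for $g=\dist(\cdot,\partial\Omega)$ the error is at least $\eps/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
After a dilation and a translation, $\overline\Omega$ lies in the interior of a cube $D$ as above. Extend $g$ to $D$ with the same Lipschitz constant, let $\cO:=D\setminus\Omega$, and label all vertices within $\eps$ of $\cO$. This does not change $u$ or $u_n$ on $\overline\Omega$. By Lemma \ref{lem:dense} below, every point of $D$ is within $\eps/4$ of a vertex, so $d_H(\cO_n,\cO)\le\eps$. Now apply Theorem \ref{thm:main}, noting that $\theta\le C$ in the first case and $\theta\le C\eps$ in the second. For $g=\dist(\cdot,\partial\Omega)$ we have $u=0$, while some vertex of $\Omega$ has distance in $[\eps/2,\eps]$ from $\partial\Omega$.
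\end{proof}

\begin{remark}
Conditioning on the number of points costs a factor $C\sqrt n$ in probability, and $k$ is arbitrary. Hence Theorem \ref{thm:main} also holds for i.i.d.\ uniform samples. For $m<m_c$ there is no giant component, so the range of mean degrees cannot be extended below the percolation threshold.
\end{remark}

Theorem \ref{thm:main} rests on the following deterministic statement.

\begin{theorem}[Stability]\label{thm:stab}
Let $D$ be compact and convex with diameter at most $1$. Let $V\subset D$ be the vertex set of a finite connected graph with arbitrary positive edge lengths and path metric $\sd$. Let $0<\tau\le1$ and $\eta:=\tau^3/500$, and assume:
\begin{enumerate}
\item[(A1)] $|x-y|\le\tau$ whenever $x\sim y$, and $d_H(\cO_n,\cO)\le\tau$;
\item[(A2)] $\big|\sd(x,y)-|x-y|\big|\le\eta$ for all $x,y\in V$ with $|x-y|\le11\tau$;
\item[(A3)] for all $x\in V$ and $y\in D$ with $|x-y|=2\tau$ there is $z\in V$ with $|z-\frac{x+y}2|\le\frac\tau2$ and $|x-z|+|z-y|\le2\tau+\eta$.
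\end{enumerate}
Then $\max_V|u_n-u|\le45\Lip(g)\,\tau$.
\end{theorem}

The cubic relation between $\eta$ and $\tau$ cannot be improved, even for very short edges, smooth data, and a metric that is controlled at all scales.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $D$ be a ball of diameter $1$ and $\cO=\partial D$. For all small $\tau>0$ and all $0<\eps\le\tau^3$ there are a function $g$ with $\|g\|_{C^2}\le C$, a finite graph and a label set with the following properties. Neighbors are at distance at most $\eps$, both $d_H(V,D)$ and $d_H(\cO_n,\cO)$ are at most $\eps$, and
\[
\big|\sd(x,y)-|x-y|\big|\le C\min\{\tau^3,\tau^2|x-y|\}\quad\text{for all }x,y\in V,
\]
but $\max_V|u_n-u|\ge c\tau$.
\end{proposition}

\subsection{Outlook}
We do not determine the optimal rate for length scales below $(\log n/n)^{1/(2d-1)}$.

\begin{openproblem}
What is the true order of the error at the connectivity threshold?
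\end{openproblem}

Our results show what further progress requires. Suppose that the shape theorem holds with error $\eps^{1-\chi}(\eps+|x-y|)^\chi$ for some $\chi\in[0,1)$, up to logarithms. Then Theorem \ref{thm:stab} gives the rate $\eps^{(1-\chi)/(3-\chi)}$. Since $\min\{\tau^3,\tau^2s\}\le\tau^{3-\chi}s^\chi$, Proposition \ref{prop:sharp} shows that no better rate follows from such a bound alone. To beat $\eps^{1/5}$ one must therefore either prove $\chi<1/2$ or exploit cancellations between different parts of the random graph. The conjectured planar value $\chi=1/3$ would give $\eps^{1/4}$. A polynomial improvement of the variance bound was recently obtained for planar Riemannian models in \cite{BSS}; see also \cite{ABR}. We have not checked whether those methods apply to $d_\eps$.

Nonconvex sampling domains and nonuniform densities are not treated here.

\section{A regularized distance}\label{sec:reg}

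In this section and the next we measure lengths in units of $\eps$. Thus $X:=X_n/\eps$ has intensity $m$, edges have length at most $1$, and the domain is $D_N:=ND$ with $N:=1/\eps\in[1,n]$. For $a\in D_N$ and $0\le w\le N$ put $a^w:=(1-w/N)a$. By convexity,
\begin{equation}\label{eq:push}
|a^w-a|\le w,\qquad B(a^w,r_0w)\subset D_N .
\end{equation}

Fix a parameter $\Lambda\in[n^{-2},n]$. A \emph{chain} is a finite sequence of points in $\R^d$. Any step $(p,q)$ of a chain may be taken as a \emph{jump}, at cost $|p-q|+\Lambda(1+|p-q|)$. If $p,q\in X$ and $|p-q|\le1$, it may instead be taken as an \emph{edge}, at cost $|p-q|$. Let $\hat d(x,y)$ be the least cost of a chain from $x$ to $y$, and let $\hat d_D(x,y)$ be the least cost of such a chain in $D_N$.

Merging consecutive jumps does not increase the cost. So optimal chains exist, and we may take their interior points in $X$. The function $\hat d$ is a metric on $\R^d$, its law is invariant under isometries, and
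\begin{equation}\label{eq:triv}
|x-y|\le\hat d(x,y)\le|x-y|+\Lambda(1+|x-y|).
\end{equation}
We use two further observations. First, moving an endpoint by at most $\delta:=\Lambda/(1+\Lambda)$ changes $\hat d$ by at most $2\Lambda$. Second, cutting a chain at any point of the polygon that it traces increases the total cost by at most $3\Lambda$, because one step is replaced by two jumps. We write
\[
f(s):=\E\,\hat d(0,se_1),\qquad\Gamma:=\Lambda\sqrt{1+\Lambda}.
\]

\subsection{Concentration of measure}

\begin{lemma}\label{lem:conc}
For $x,y\in\R^d$, $s=|x-y|$ and $\lambda\ge0$,
\[
\P\big(|\hat d(x,y)-f(s)|\ge\lambda\Gamma\sqrt{1+s}\big)\le Ce^{-c\lambda^2}.
\]
\end{lemma}

\begin{proof}
Tile $\R^d$ by unit cubes. By \eqref{eq:triv}, $F:=\hat d(x,y)$ is a function of the restrictions $\xi=(\xi_Q)$ of $X$ to finitely many cubes $Q$, and these are independent. Let $I(\xi)$ be the set of cubes met by the polygon of an optimal chain. It has at most $M:=C(1+\Lambda)(1+s)$ elements. We claim that for every other configuration $\xi'$,
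\begin{equation}\label{eq:cert}
F(\xi')\le F(\xi)+C\Lambda\,\#\{Q\in I(\xi):\xi_Q\ne\xi'_Q\}.
\end{equation}
Treat the cubes counted in \eqref{eq:cert} one at a time. If the current chain has points in $Q$, replace the part between its first and last such point by one jump, and turn the two adjacent steps into jumps. This adds at most $\Lambda(1+\sqrt d)+4\Lambda$ to the cost and creates no new edge. In the end no edge has an endpoint in a cube where $\xi$ and $\xi'$ differ, which proves \eqref{eq:cert}.

Talagrand's inequality \cite[Theorem 4.1.1]{Tal} states that on a finite product of probability spaces
\[
\P(A)\,\P\big(d_T(\cdot,A)\ge t\big)\le e^{-t^2/4},\qquad d_T(\xi,A):=\sup_{|\alpha|=1}\inf_{\xi'\in A}\sum_Q|\alpha_Q|\mathbf 1_{\{\xi_Q\ne\xi'_Q\}}.
\]
Take $A=\{F\ge a+t\}$. If $F(\xi)\le a$, then choosing $\alpha$ constant on $I(\xi)$ and zero elsewhere gives $d_T(\xi,A)\ge t/(C\Lambda\sqrt M)$ by \eqref{eq:cert}. Hence
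\[
\P(F\le a)\,\P(F\ge a+t)\le\exp\big(-ct^2/(\Lambda^2M)\big).
\]
Letting $a$ or $a+t$ be a median gives the claimed tails around the median. Integrating them shows that the median and the mean differ by at most $C\Lambda\sqrt M$.
\end{proof}

\subsection{Convergence in expectation}

\begin{lemma}\label{lem:mean}
There is $\mu\in[1,1+\Lambda]$ such that for all $s\ge0$
\[
0\le f(s)-\mu s\le C\Gamma\sqrt{(1+s)\log(n(2+s))}.
\]
\end{lemma}

\begin{proof}
The function $f$ is subadditive and locally bounded. Hence $\mu:=\lim_{s\to\infty}f(s)/s=\inf_{s>0}f(s)/s$ exists, and \eqref{eq:triv} gives $\mu\in[1,1+\Lambda]$.

For the upper bound we follow \cite[Lemma 4.1]{HN}. Cut an optimal chain from $0$ to $2se_1$ at the first point $q$ of its polygon on $\partial B(0,s)$ and at the last point $q'$ on $\partial B(2se_1,s)$. The point $q$ comes no later than $q'$, so
\[
\hat d(0,q)+\hat d(q',2se_1)\le\hat d(0,2se_1)+6\Lambda .
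\]
Replace $q$ and $q'$ by nearest points in deterministic $\delta$-nets of the two spheres. These nets have at most $(n(2+s))^C$ points. Let $e(s):=\Gamma\sqrt{(1+s)\log(n(2+s))}$. By Lemma \ref{lem:conc} and a union bound, the minimal distance from the center of either sphere to its net has expectation at least $f(s)-Ce(s)$. Thus $f(2s)\ge2f(s)-Ce(s)$. Iterating,
\[
f(s)\le\lim_{j\to\infty}2^{-j}f(2^js)+C\sum_{j\ge0}2^{-j}e(2^js)\le\mu s+Ce(s).\qedhere
\]
\end{proof}

\subsection{Estimates up to the boundary}

\begin{proposition}\label{prop:shape}
With high probability, for all $x,y\in D_N$,
\[
\mu|x-y|-\Psi\le\hat d(x,y)\le\hat d_D(x,y)\le\mu|x-y|+\Psi,
\]
where $\Psi:=C\Lambda(1+\Lambda)^2\sqrt{(1+|x-y|)\log n}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The whole space.} Apply Lemmas \ref{lem:conc} and \ref{lem:mean}, with $\lambda=C\sqrt{\log n}$, to all pairs in a $\delta$-net of $B(0,n^3)$. We find that with high probability
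\begin{equation}\label{eq:whole}
\big|\hat d(x,y)-\mu|x-y|\big|\le C\Gamma\sqrt{(1+|x-y|)\log n}\qquad\text{for all }x,y\in B(0,n^3).
\end{equation}
This gives the lower bound. The rest of the proof is deterministic.

\textbf{Step 2: Localization.} Let $p,p'\in D_N$ with $t:=|p-p'|\ge1$, and let $q$ lie on the polygon of an optimal chain for $\hat d(p,p')$. By \eqref{eq:triv}, $q$ is within $(1+\Lambda)(1+t)$ of both endpoints, so $q\in B(0,n^3)$. Cutting at $q$ and using \eqref{eq:whole} three times gives
\[
\hat d(p,p')\le\mu t+G\sqrt t,\qquad|p-q|+|q-p'|\le t+G\sqrt t,
\]
with $G:=C\Lambda(1+\Lambda)\sqrt{\log n}\ge\Lambda$. So $q$ lies in an ellipsoid with foci $p,p'$, and its distance from the segment $[p,p']$ is at most the minor semiaxis. For $t\ge1+G^2$ this yields
\begin{equation}\label{eq:loc}
\dist(q,[p,p'])\le\tfrac12\sqrt{(t+G\sqrt t)^2-t^2}\le\sqrt G\,t^{3/4}.
\end{equation}

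\textbf{Step 3: A detour through the interior.} Let $A:=2/r_0$, $t_0:=(10A)^4(1+G^2)$ and $s:=|x-y|$. If $s<2t_0$, a single jump costs at most
\[
s+\Lambda\sqrt{(1+2t_0)(1+s)}\le s+C(1+\Lambda)G\sqrt{1+s},
\]
as required. Otherwise choose $j\ge1$ with $t:=2^{-j}s\in[t_0,2t_0)$, and let $s_0<\dots<s_J$ be the numbers
\[
0,\ t,\ 2t,\ 4t,\ \dots,\ s/2,\ \dots,\ s-2t,\ s-t,\ s.
\]
With $e:=(y-x)/s$, define
\[
w_i:=A\sqrt G\,\min\{s_i,s-s_i\}^{3/4},\qquad p_i:=(x+s_ie)^{w_i},\qquad\Delta_i:=s_{i+1}-s_i .
\]
Then $p_0=x$ and $p_J=y$. The choice of $t_0$ gives $w_i,w_{i+1}\le\Delta_i/5$. Hence $p_{i+1}-p_i$ has length at most $2\Delta_i$, and its component along $e$ is at least $\Delta_i/2$.

For $1\le i\le J-2$, by \eqref{eq:push} and convexity, $D_N$ contains the neighborhood of $[p_i,p_{i+1}]$ of radius $r_0\min\{w_i,w_{i+1}\}=2\sqrt G\Delta_i^{3/4}$. By \eqref{eq:loc}, an optimal chain from $p_i$ to $p_{i+1}$ stays in $D_N$. We use these chains, together with one jump for $i=0$ and one for $i=J-1$. Since $\sum_i\sqrt{\Delta_i}\le C\sqrt s$, we get
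\[
\hat d_D(x,y)\le\mu\sum_i|p_{i+1}-p_i|+CG\sqrt s+C\Lambda t_0 .
\]
Moreover
\[
|p_{i+1}-p_i|\le(p_{i+1}-p_i)\cdot e+\frac{(w_i+w_{i+1})^2}{\Delta_i}\le(p_{i+1}-p_i)\cdot e+CG\sqrt{\Delta_i},
\]
and the first terms on the right sum to $s$. Finally $\mu\le1+\Lambda$ and $\Lambda t_0\le\Lambda\sqrt{t_0s}\le C(1+\Lambda)G\sqrt s$. Altogether $\hat d_D(x,y)\le\mu s+C(1+\Lambda)G\sqrt s$.
\end{proof}

\section{From the regularized distance to the graph distance}\label{sec:graph}

Let $d_1$ denote the graph distance on $X\cap D_N$. Clearly $\hat d\le d_1$. We now choose $\Lambda$ so that also $d_1\le\hat d_D$ on $V$.

\subsection{Above the connectivity threshold}

\begin{lemma}\label{lem:dense}
In regime \textup{(C)} there is a constant $C_1$ such that, with $w:=C_1\theta\le1/100$ and $\Lambda:=36w^2$, the following hold with high probability.
\begin{enumerate}
\item Every segment of length $1/8$ in $D_N$ is within distance $w$ of some vertex.
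\item For all $x,y\in V$ we have $d_1(x,y)\le(1+\Lambda)|x-y|$ and $d_1(x,y)\le\hat d_D(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We fix $C_1\ge1$ below and then choose $K$ so large that $w\le1/100$. The family of segments in (1) has a $w/2$-net for $d_H$ with at most $n^C$ elements, where $C$ does not depend on $C_1$. For $\sigma$ in the net, consider the $r_0w/4$-neighborhood of $\{a^{w/4}:a\in\sigma\}$. By \eqref{eq:push} it lies in $D_N$ and within $w/2$ of $\sigma$. Its volume is at least $cw^{d-1}$, so it misses $X$ with probability at most
\[
\exp(-cmw^{d-1})=n^{-cC_1^{d-1}}.
\]
A union bound gives (1) for large $C_1$.

For (2), we may assume $s:=|x-y|>1$. Divide $[x,y]$ into $J:=\lceil2s\rceil\le3s$ equal parts, whose length lies in $[\frac13,\frac12]$. For each interior division point, choose a vertex within $w$ of the subsegment of length $1/8$ centered there. The steps of the resulting sequence from $x$ to $y$ have longitudinal component in $[\frac16,\frac23]$ and transversal component at most $2w$. So each step is an edge, and its length exceeds its longitudinal component by at most $12w^2$. Hence $d_1(x,y)\le s+12w^2J\le(1+\Lambda)s$. In particular, every jump between two vertices can be replaced by a path of no greater cost, so $d_1\le\hat d_D$.
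\end{proof}

\subsection{Below the connectivity threshold}

In this subsection and in the appendix, diameters are taken in the maximum norm, and $Q(z,R):=z+[-R,R]^d$. Let $R\ge10$. Call $z$ \emph{$R$-good} if
\begin{itemize}
\item the graph induced on $X\cap Q(z,3R)$ has exactly one component of diameter at least $R$, which we denote by $\mathcal K(z)$, and
\item the graph induced on $X\cap Q(z,R)$ has a component of diameter at least $R$.
\end{itemize}
Let $p_m(R)$ be the probability that a given point is not $R$-good.

Let $B$ be an axis-parallel cube of side at least $7R$. Let $Z$ be a grid in the cube $\{z:Q(z,3R)\subset B\}$ that contains its corners and has spacing in $[R/2,R]$. We record two facts.
\begin{enumerate}
\item[(F1)] If $z,z'$ are good neighbors in $Z$, then $\mathcal K(z)$ and $\mathcal K(z')$ intersect. Indeed, both contain a component of diameter at least $R$ of the graph on $Q(z,R)$.
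\item[(F2)] For $p\in B$ let $z(p)$ be a nearest point of $Z$. Then $|p-z(p)|_\infty\le3R$ and $Q(p,2R)\cap B\subset Q(z(p),3R)$. If $z(p)$ is good and $p$ is a vertex whose component in $B$ has diameter at least $2R$, then $p\in\mathcal K(z(p))$. To see this, follow a path from $p$ until it first reaches distance $R$ from $p$.
\end{enumerate}

\begin{lemma}\label{lem:sparse}
In regime \textup{(P)} there is $R\le C(\log n)^7$ such that, with $\Lambda:=CR^{d+1}$, the following hold with high probability. Every point of $D_N$ is within distance $4\sqrt d\,R$ of $V$, and $d_1\le\hat d_D$ on $V$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ren} with the least $j$ such that $2^j\ge(k+1)\log_2n$. It gives $R\le C(\log n)^7$ with $p_m(R)\le n^{-k-1}$. We may assume that $B:=D_N$ is axis-parallel. The grid $Z$ has at most $Cn$ points, so with high probability all of them are good.

By (F1), the sets $\mathcal K(z)$ lie in one component, whose diameter is of order $N$. By (F2), all other components have diameter less than $2R$. So this component is $V$, and the first claim follows.

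Between two vertices of $\mathcal K(z)$, a path in $Q(z,3R)$ with the fewest edges has at most two vertices in any set of Euclidean diameter $1$. Its length is therefore at most $CR^d$. Linking such paths along the grid gives
\begin{equation}\label{eq:rough}
d_1(a,b)\le CR^d(1+|a-b|)\qquad\text{for all }a,b\in V.
\end{equation}
Now take an optimal chain for $\hat d_D(x,y)$, $x,y\in V$, with all its points in $X$. Consider the part between two consecutive visits $a,b$ to $V$. Unless it is a single edge, it consists of $i\ge1$ jumps, of total length $\lambda$ say, separated by paths in other components. Then $|a-b|\le\lambda+2\sqrt d\,Ri$. By \eqref{eq:rough}, $d_1(a,b)\le\Lambda(i+\lambda)$, which is at most the cost of that part. Summing over all parts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fpp}(1)]
Choose $\Lambda$ as in Lemma \ref{lem:dense} or Lemma \ref{lem:sparse}. Then $\Lambda\in[n^{-2},n]$ and $\Lambda(1+\Lambda)^2\le C\Theta$, and $\hat d\le d_1\le\hat d_D$ on $V$. Apply Proposition \ref{prop:shape} and return to the original units.
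\end{proof}

\subsection{The time constant}

\begin{proof}[Proof of Theorem \ref{thm:fpp}(2)]
We may assume that $s$ is large. Measure lengths in units of $h$, so that the intensity is $m=h^d$ and the endpoints are at distance $S:=s/h\ge\sqrt s$. Put $\beta:=m^{-1/(d-1)}$, so that $\beta^2=h^{-2d/(d-1)}$. Each event below fails with probability at most $Cs^{-k}$ when $K$ is large. The first is that the points closest to $0$ and $Se_1$ are within $1/8$ of them.

\emph{Upper bound.} Let $J:=\lceil2S\rceil$. For $0<i<J$ pick the Poisson point of the slab $\{|x_1-iS/J|\le1/16\}$ that is closest to the first axis, and let $R_i$ be its distance from the axis. The $R_i$ are independent, with $\P(R_i>t)=\exp(-c_dmt^{d-1})$. So the law of $R_i/\beta$ depends only on $d$ and has all moments. A union bound gives $\max_iR_i\le1/8$, and the Marcinkiewicz--Zygmund inequality of order $4k$ gives $\sum_iR_i^2\le C\beta^2S$. The chosen points then form an admissible path, of length at most $S+2+C\sum_iR_i^2\le S+2+C\beta^2S$.

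\emph{Lower bound.} Define the excess of a path with steps $v_1,\dots,v_j$ as $\sum_i(|v_i|-v_i\cdot e_1)$. For $v=(v\cdot e_1,v')$ with $|v|\le1$ we have $|v|-v\cdot e_1\ge|v'|^2/2$. Hence, for $\gamma:=C\beta^{-2}$ with $C$ large,
\[
m\int_{|v|\le1}e^{-\gamma(|v|-v\cdot e_1)}\,dv\le C_dm\gamma^{-(d-1)/2}\le e^{-1}.
\]
By the multivariate Mecke formula, the sum of $e^{-\gamma\cdot\mathrm{excess}}$ over all self-avoiding paths with $j$ steps starting in $B(0,1/8)$ has expectation at most $Cme^{-j}$. By Markov's inequality, outside an event of probability $Cme^{-S/2}$, every such path with $j\ge S-1$ has excess at least $S/(2\gamma)$. A path ending in $B(Se_1,1/8)$ has $j\ge\sum_iv_i\cdot e_1\ge S-1$. Its length is therefore at least $S-1+c\beta^2S$.
\end{proof}

\section{Stability under perturbations of the metric}\label{sec:stab}

In the first two subsections we work under the assumptions of Theorem \ref{thm:stab}. We assume $0\in D$, so that $|q|\le1$ on $D$, and write $v:=u_n$. Define
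\[
\kappa:=\frac\tau{40},\qquad\varphi(q):=6\tau+\kappa|q|^2\in[6\tau,7\tau].
\]

\subsection{Comparison with cones}
The first lemma is a form of \cite[Theorem 3.2]{BCR1}. For $U\subset V$ let $\partial U$ be the set of vertices outside $U$ with a neighbor in $U$.

\begin{lemma}\label{lem:gcc}
Let $\emptyset\ne U\subset V\setminus\cO_n$, $z\in V\setminus U$ and $a>0$. The maximum of $v-a\,\sd(\cdot,z)$ over $U\cup\partial U$ is attained on $\partial U$. Moreover, if $v(x)-v(z)\ge a\,\sd(x,z)$ for some $x\in U$, then the same inequality holds for some $x'\in\partial U\setminus\{z\}$.
\end{lemma}

\begin{proof}
Let $q$ be a maximizer at which $v$ is largest, and suppose that $q\in U$. Let $q^-$ be the next vertex on a shortest path from $q$ to $z$. Maximality gives $v(q^-)-v(q)\le-a\,\ell(q,q^-)$. Since $\cL v(q)=0$, some neighbor $q^+$ satisfies $v(q^+)-v(q)\ge a\,\ell(q,q^+)$. Then $q^+$ is a maximizer with $v(q^+)>v(q)$, a contradiction. So $q\in\partial U$.

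For the second claim take $x':=q$. If $q$ were $z$, then $x$ would be a maximizer with $v(x)>v(q)$.
\end{proof}

The next fact is standard; see \cite{ACJS}.

\begin{lemma}\label{lem:concave}
If $y\in D$ and $B(y,S)\cap\cO=\emptyset$, then $u_s(y):=\min_{D\cap B(y,s)}u$ is a concave and nonincreasing function of $s\in[0,S]$.
\end{lemma}

\begin{proof}
Let $0\le s_1<s<s_2\le S$ and $a:=(u_{s_1}(y)-u_{s_2}(y))/(s_2-s_1)\ge0$. The inequality $u\ge u_{s_1}(y)-a(|\cdot-y|-s_1)$ holds on the relative boundary of $\{q\in D:s_1<|q-y|<s_2\}$. By \eqref{eq:cc} it holds in this set. Hence $u_s(y)\ge u_{s_1}(y)-a(s-s_1)$.
\end{proof}

The key observation is that a cone minus $\varphi$ acts as a strict supersolution on the graph, whatever its slope.

\begin{lemma}\label{lem:touch}
Let $x\in V$ and $y\in D$ with $|x-y|=2\tau$ and $B(x,5\tau)\cap\cO_n=\emptyset$. Let $b>0$ and $\Phi(q):=|q-y|-\varphi(q)$. Then $v-b\Phi$ does not attain its maximum over $V\cap B(y,6\tau)$ at $x$.
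\end{lemma}

\begin{proof}
Suppose that it does. Take $z$ from (A3) and write
\[
z-y=t_0\nu_0,\qquad x-z=t\nu_1,\qquad p:=\nabla\varphi(z),
\]
with unit vectors $\nu_0,\nu_1$. Then $t_0,t\in[\frac\tau2,\frac{3\tau}2]$ and $|p|\le\tau/20$. We will use the elementary inequality
\begin{equation}\label{eq:angle}
|\alpha\nu+\beta\nu'|\le\alpha+\beta-\frac{\alpha\beta}{2(\alpha+\beta)}|\nu-\nu'|^2\qquad(\alpha,\beta>0,\ |\nu|=|\nu'|=1).
\end{equation}

\textbf{Step 1: The slope from $z$ to $x$.} By (A3), $|x-y|\ge t_0+t-\eta$. Together with \eqref{eq:angle} this gives
\begin{equation}\label{eq:nu1}
|\nu_1-\nu_0|^2\le8\eta/\tau .
\end{equation}
Since $\varphi(x)-\varphi(z)=t\,p\cdot\nu_1+\kappa t^2$, it also gives
\begin{equation}\label{eq:A}
A:=\frac{\Phi(x)-\Phi(z)}t\ge1-\frac{2\eta}\tau-p\cdot\nu_1-\kappa t>0 .
\end{equation}
Note that $A\le2$, because $\Phi$ is $2$-Lipschitz on $D$.

\textbf{Step 2: Continuing beyond $x$.} By the maximality of $x$,
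\[
a:=\frac{v(x)-v(z)}{\sd(x,z)}\ge b\,\frac{\Phi(x)-\Phi(z)}{\sd(x,z)}>0 .
\]
The set $U:=\{q\in V:0<|q-z|\le3\tau\}$ contains $x$ and no labeled vertex. Lemma \ref{lem:gcc} and (A1) yield a vertex $x'=z+r\nu_2$, with $|\nu_2|=1$ and $3\tau<r\le4\tau$, such that $v(x')-v(z)\ge a\,\sd(x',z)$. We have $x'\in B(y,6\tau)$, and $\sd(x',z)>\sd(x,z)$ by (A2). Using maximality again,
\begin{align*}
b\big(\Phi(x')-\Phi(x)\big)&\ge v(x')-v(x)\ge a\big(\sd(x',z)-\sd(x,z)\big)\\
&\ge b\big(\Phi(x)-\Phi(z)\big)\Big(\frac{\sd(x',z)}{\sd(x,z)}-1\Big).
\end{align*}
The slope $b$ cancels. Adding $\Phi(x)-\Phi(z)$ to both sides and applying (A2), we obtain
\begin{equation}\label{eq:AB}
A':=\frac{\Phi(x')-\Phi(z)}r\ge A\,\frac{t}{t+\eta}\,\frac{r-\eta}r\ge A-\frac{5\eta}\tau .
\end{equation}

\textbf{Step 3: Contradiction.} Apply \eqref{eq:angle} to $x'-y=r\nu_2+t_0\nu_0$. Since $t_0/(r+t_0)\ge1/9$,
\begin{equation}\label{eq:B}
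A'\le1-\tfrac1{18}|\nu_2-\nu_0|^2-p\cdot\nu_2-\kappa r .
\end{equation}
Combining \eqref{eq:A}, \eqref{eq:AB} and \eqref{eq:B}, and then using Young's inequality and \eqref{eq:nu1}, we find
\begin{align*}
\kappa(r-t)&\le\frac{7\eta}\tau+|p|\,|\nu_1-\nu_0|+|p|\,|\nu_2-\nu_0|-\tfrac1{18}|\nu_2-\nu_0|^2\\
&\le\frac{11\eta}\tau+5|p|^2\le\Big(\frac{11}{500}+\frac1{80}\Big)\tau^2 .
\end{align*}
The left side is at least $\frac3{80}\tau^2$. This is impossible, because $\frac{11}{500}<\frac2{80}$.
\end{proof}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $L>\Lip(g)$. Replacing $g$ by $-g$ and letting $L\downarrow\Lip(g)$, it suffices to show $v-u\le45L\tau$. Define
\[
W(q):=\min_{D\cap B(q,\varphi(q))}u,\qquad\text{so that}\qquad u-7L\tau\le W\le u .
\]

\textbf{Step 1: The maximum of $v-W$ over $V$ is attained within $10\tau$ of $\cO$.}
Let $x$ be a maximizer with $\dist(x,\cO)>10\tau$. By (A1), $B(x,5\tau)$ contains no labeled vertex. We claim that
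\begin{equation}\label{eq:flat}
W(q)\le W(x)\qquad\text{for all neighbors $q$ of $x$}.
\end{equation}
Let $\hat y\in D\cap B(x,\varphi(x))$ satisfy $u(\hat y)=W(x)$. If $|\hat y-x|<2\tau$, then $\hat y\in B(q,\varphi(q))$ for every neighbor $q$, and \eqref{eq:flat} holds.

Otherwise let $y$ be the point of the segment $[x,\hat y]\subset D$ at distance $2\tau$ from $x$. Put $T:=\varphi(x)-2\tau\in[4\tau,5\tau]$. Since $\hat y\in B(y,T)\subset B(x,\varphi(x))$, we have $u_T(y)=W(x)$. By Lemma \ref{lem:concave} there is $b\ge0$ with
\[
u_s(y)\le W(x)-b(s-T)\qquad\text{for }0\le s\le7\tau .
\]
For $q\in D\cap B(y,6\tau)$ take $s:=\varphi(q)-|q-y|\in[0,7\tau]$. Then $B(y,s)\subset B(q,\varphi(q))$. With $\Phi$ as in Lemma \ref{lem:touch} we have $s=-\Phi(q)$ and $T=-\Phi(x)$, so
\[
W(q)\le u_s(y)\le W(x)+b\big(\Phi(q)-\Phi(x)\big).
\]
Hence $v-b\Phi$ attains its maximum over $V\cap B(y,6\tau)$ at $x$. Lemma \ref{lem:touch} forces $b=0$, and \eqref{eq:flat} follows.

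By \eqref{eq:flat} and maximality, $v(q)\le v(x)$ for all neighbors $q$. Since $\cL v(x)=0$, equality holds, and so every neighbor is again a maximizer. Following a path from $x$ to a labeled vertex, we reach a maximizer within $10\tau$ of $\cO$.

\textbf{Step 2: The estimate near $\cO$.}
We first note that
\begin{equation}\label{eq:coarse}
|q-q'|\le2\,\sd(q,q')+2\tau\qquad\text{for all }q,q'\in V .
\end{equation}
Indeed, by (A1) a shortest path can be cut into pieces whose endpoints are at distance between $2\tau$ and $3\tau$, and a last piece whose endpoints are closer than $2\tau$. By (A2), each piece of the first kind has length at least half the distance of its endpoints.

Let $x\in V$ with $\dist(x,\cO)\le10\tau$. Choose $o\in\cO_n$ with $|x-o|\le11\tau$ and $o'\in\cO$ with $|o-o'|\le\tau$. By \eqref{eq:coarse},
\[
v\le g(o)+2L\tau+2L\,\sd(\cdot,o)
\]
on $\cO_n$. Lemma \ref{lem:gcc} extends this inequality to $V$, and (A2) gives $v(x)\le g(o)+25L\tau$. Also
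\[
g(o)\le u(o')+L\tau\le u(x)+13L\tau\le W(x)+20L\tau .
\]
By Step 1, $v-u\le v-W\le45L\tau$ on all of $V$.
\end{proof}

\subsection{Sharpness}

The example makes travel along a family of circles slightly cheaper. Distances hardly change, because a segment is nearly tangent to these circles only over a short stretch. The solution, however, feels the change everywhere.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take $D=B(x_0,\frac12)$ with $x_0=\frac32e_1$. Use polar coordinates $(\rho,\omega)$ in the first two variables and denote the remaining ones by $x''$. On $D$ we have $1\le\rho\le2$. Set
\[
g:=\omega+\tau\rho,\qquad a:=3\tau^2 .
\]
Let $\delta>0$ be very small in terms of $\eps$ and $\tau$, and let $V:=\{x\in D:(\rho,\omega,x'')\in\delta\Z^d\}$. Join all vertices at distance at most $\eps$. An edge is \emph{special} if its endpoints differ only in $\omega$, and by $\delta$. Special edges have length $(1-a)\rho\delta$, and all others have their Euclidean length. Label the vertices within $\eps$ of $\partial D$.

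\textbf{Step 1: $u_n=g$.} At an unlabeled vertex, $g$ has slopes $\pm1/((1-a)\rho)$ along the two special edges. Since $|\nabla g|^2=\rho^{-2}+\tau^2$ and $\eps\le\tau^3$, all other slopes are at most
\[
\frac{1+2\tau^2}\rho+C\eps\le\frac1{(1-a)\rho}
\]
in absolute value. Hence $\cL g=0$ there.

\textbf{Step 2: The metric.} For small $\delta$, no edge is longer than its Euclidean length, and following the segment $[x,y]$ gives $\sd(x,y)\le(1+\tau^3)|x-y|$. Clearly $\sd(x,y)\ge(1-a)|x-y|$. It remains to show that $\sd(x,y)\ge|x-y|-C\tau^3$.

Let $\psi$ be the function with $\psi(0)=0$ whose derivative is the cosine truncated to $[-1+a,1-a]$. It has the symmetries of the sine, and
\[
|\psi|\le|\sin|,\qquad|\psi'|\le\min\{|\cos|,1-a\},\qquad|\psi-\sin|\le Ca^{3/2}.
\]
For the unit vector $e$ in the direction of $x-y$, the function $q\mapsto e\cdot q$ has the form $\alpha\rho\sin(\omega-\omega_0)+e''\cdot q''$ with $\alpha^2+|e''|^2=1$. Let $\phi$ be obtained from it by replacing $\sin$ with $\psi$. Then $|\nabla\phi|\le1$ on $D$, and $\phi$ changes by at most $(1-a)\rho\delta$ along a special edge. So $\sd(x,y)\ge\phi(x)-\phi(y)\ge|x-y|-C\tau^3$.

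\textbf{Step 3: The error.} We compute
\[
\Delta_\infty g=\tfrac12\nabla g\cdot\nabla|\nabla g|^2=-\tau\rho^{-3}\le-\tau/8 .
\]
For a small constant $c>0$, the smooth function $\tilde g:=g-c\tau(\frac14-|x-x_0|^2)$ still satisfies $\Delta_\infty\tilde g<0$, and $\tilde g=u$ on $\partial D$. As $u$ is a viscosity solution, $u-\tilde g$ has no interior maximum, so $u\le\tilde g$. At a vertex close to $x_0$ this gives $u_n-u\ge c\tau/5$.
\end{proof}

\section{Application to Lipschitz learning}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the events of Theorem \ref{thm:fpp}(1) and of Lemma \ref{lem:dense} or \ref{lem:sparse}. They do not depend on $\cO$, $\cO_n$ or $g$. Let
\[
\tau:=C_2\tau_n+d_H(\cO_n,\cO)
\]
with a large constant $C_2$. If $\tau>1$ there is nothing to prove, since $u$ and $u_n$ take values in $[\min g,\max g]$. Otherwise we verify the hypotheses of Theorem \ref{thm:stab}. Condition (A1) is clear.

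Let $x\in V$ and $y\in D$ with $|x-y|=2\tau$. In regime (C), apply Lemma \ref{lem:dense}(1) to the subsegment of $[x,y]$ of length $\eps/8$ centered at the midpoint. It gives a vertex $z$ within $\tau/2$ of the midpoint and within $w\eps$ of $[x,y]$. Its excess $|x-z|+|z-y|-2\tau$ is at most $2(w\eps)^2/\tau$. In regime (P), Lemma \ref{lem:sparse} gives a vertex $z$ within $4\sqrt d\,R\eps\le\tau/2$ of the midpoint, with excess at most $8\sqrt d\,R\eps$. In both regimes the excess is at most $C\Theta\eps$.

Now divide all edge lengths by $\mu$, which does not change $u_n$. Since $\mu\ge1$ and $\tau\ge\eps$, Theorem \ref{thm:fpp}(1) shows that (A2) and (A3) hold as soon as
\[
C\Theta\sqrt{\eps\tau\log n}\le\frac{\tau^3}{500},\qquad\text{that is,}\qquad\tau\ge C(\Theta^2\eps\log n)^{1/5}.
\]
This covers regime (P), and regime (C) when the minimum in $\tau_n$ is attained by its second term.

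In the remaining case we keep the original edge lengths. Lemma \ref{lem:dense}(2) gives $0\le d_\eps(x,y)-|x-y|\le C\theta^2|x-y|$. So (A2) and (A3) hold as soon as $C\theta^2\tau\le\tau^3/500$, which follows from $\tau\ge C_2\theta$. In all cases Theorem \ref{thm:stab} gives the result.
\end{proof}

\appendix
\section{Local uniqueness, uniformly in the intensity}

We use the following result of Penrose and Pisztora \cite{PP}; see also \cite[Proposition 10.13]{Pen}. Fix $m>m_c$. With probability tending to $1$ as $s\to\infty$, the graph induced on a cube of side $s$ has a component that comes within distance $1$ of every face, and no other component has diameter larger than $s/7$. In particular, $p_m(R)\to0$ as $R\to\infty$. A standard renormalization makes this uniform in $m$.

\begin{lemma}\label{lem:ren}
For $m_0>m_c$ there is $\bar R$ with the following property. For each $m\ge m_0$ there is $R_0\in[10,\bar R]$ such that $p_m(100^jR_0)\le2^{-2^j}$ for all $j\ge0$.
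\end{lemma}

\begin{proof}
We first show that, with $C_0:=600^{2d}$,
\begin{equation}\label{eq:ren}
p_m(100R)\le C_0\,p_m(R)^2 .
\end{equation}
Let $B:=Q(0,300R)$, $Z:=R\Z^d\cap Q(0,297R)$ and $Z':=Z\cap Q(0,97R)$. Points at maximum distance at least $6R$ are $R$-good independently of each other. So outside an event of probability $C_0p_m(R)^2$, there is $z_0$ such that all points of $Z\setminus Q(z_0,6R)$ are good. Since $d\ge2$, this set and $Z'\setminus Q(z_0,6R)$ are both connected in the grid.

By (F1), the sets $\mathcal K(z)$ with $z\in Z\setminus Q(z_0,6R)$ lie in a single component of the graph on $B$. Any component of diameter at least $100R$ has a vertex outside $Q(z_0,9R)$, so by (F2) it is this component. Likewise, the sets $\mathcal K(z)$ with $z\in Z'\setminus Q(z_0,6R)$ lie in a single component of the graph on $Q(0,100R)$. That component comes within $R$ of two corners of $Z'$, so its diameter is at least $100R$. Hence $0$ is $100R$-good, which proves \eqref{eq:ren}.

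It remains to find a bounded $R_0$ with $p_m(R_0)<1/(2C_0)$. For all large $m$ we can take $R_0=10$, because each cell of a fixed fine subdivision of $Q(0,30)$ is then occupied with probability close to $1$. The remaining values of $m$ form a compact interval. For each of them a suitable $R_0$ exists by the result quoted above. It also works for nearby intensities, since $p_m(R_0)$ is continuous in $m$. By compactness, finitely many values of $R_0$ suffice. Iterating \eqref{eq:ren} gives $C_0\,p_m(100^jR_0)\le2^{-2^j}$.
\end{proof}

\end{document}
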